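\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}[thm]{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\lf}{\mathfrak l}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Denominators of rational points on\\ non-split Cartan modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve whose $j$-invariant is not an integer, and let
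$M$ be the product of the primes dividing the denominator of $j$. We prove that
the non-split Cartan level of $E$ is the product of a number at most
$(\log M)^C$ and of at most $C$ primes, where $C$ is an effective absolute
constant. In particular, the mod $p$ representation of $E$ is surjective for
all $p>\log M$ with at most $C$ exceptions. These bounds are unconditional and
depend neither on the height of $E$ nor on its other primes of bad reduction.
The proof combines modular units with an estimate for simultaneous $\ell$-adic
congruences which is polynomial in the degree $n$ of the field and in
$\ell^{1/n}$.
\end{abstract}

\section{Motivation and overview}

Let $E/\Q$ be an elliptic curve without complex multiplication. Serre
\cite{Serre72} proved that the representation
$$\rho_{E,p}:\Gal(\Qb/\Q)\longrightarrow \mathrm{GL}_2(\mathbb F_p)$$
is surjective for large $p$, and asked for a bound independent of $E$. By
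\cite{Mazur}, \cite{Serre81} and \cite{BPR}, if $p>37$ and $\rho_{E,p}$ is not
surjective, its image lies in the normalizer $C^+_{ns}(p)$ of a non-split
Cartan subgroup. Then $E$ gives a rational point on $X^+_{ns}(p)$. This problem
motivated Carlucci's description \cite{Carlucci} of the modular units and of
the cuspidal divisor class group of $X^+_{ns}(p^k)$. Here we evaluate such
units at rational points.

Write $D$ for the denominator of $j=j(E)$ and suppose that $D>1$. Let $M$ be
the product of the primes dividing $D$, and let $P$ be the largest of them. For
$p\ge11$ let $p^{k_p}$ be the largest power of $p$ such that Galois acts on
$E[p^{k_p}]$ through the normalizer of a non-split Cartan subgroup. We call
$$\Lambda=\prod_{p\ge11}p^{k_p}$$
the \emph{Cartan level} of $E$.

Three kinds of bounds are known. Isogeny estimates bound $\Lambda$ essentially
linearly in the height of $E$ (\cite{MW}, \cite{Furio}; see also \cite{BFL}).
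Traces of Frobenius bound its prime factors in terms of the whole conductor:
polynomially \cite{Kraus}, and logarithmically under GRH (\cite{Serre81},
\cite{LV}). The recently announced zero-free half-planes give substitutes for
GRH in the Chebotarev theorem (see \cite{FSW}), but bounds of this second kind
always involve the bad primes of potentially good reduction. Finally, the Tate
curve shows that $\Lambda$ divides $\ell^2-1$ for every prime $\ell\mid M$.
This is the best bound we know in terms of $M$ alone. Up to a bounded number of
prime factors, we improve it exponentially.

\medskip\noindent\textbf{Theorem \ref{level}} \textit{There is an effective
absolute constant $C$ with the following property. Let $E/\Q$ have non-integral
$j$-invariant. Write $\Lambda=\Lambda_0\Lambda_1$, where the prime factors of
$\Lambda_0$ are at most $\log M$ and those of $\Lambda_1$ exceed $\log M$. Then
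$$\Lambda_0\le(\log M)^C,$$
and $\Lambda_1$ has at most $C$ prime factors, counted with multiplicity.}
\medskip

Thus only boundedly many non-surjective primes exceed $\log M$. For high prime
powers we also get a power saving over the isogeny estimates (Corollary
\ref{consequences}).

The denominator $D$ is a $\Lambda$-th power, and Theorem \ref{level} follows
from a statement on perfect powers. Its classical counterpart is the theorem of
Schinzel and Tijdeman \cite{SchT}, which bounds the exponent in $f(x)=y^N$ for
integral $x$ and $y$. We deal with rational points and with a curve that
varies.

\medskip\noindent\textbf{Main Theorem \ref{main}} \textit{Let $m>1$ have all
its prime factors at least $11$, and let $n=\varphi(m)/2^{\omega(m)}$ be the
number of cusps of $X^+_{ns}(m)$. If $E/\Q$ is of Cartan type $m$ and $D>1$ is
an $N$-th power, then
$$N\le (m\log M)^{C}\,P^{5/n},$$
where $C$ is an effective absolute constant.}
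\medskip

Baker's method was applied to modular units in \cite{KL}, \cite{Bilu},
\cite{BS} and \cite{Sha}. The explicit bounds so obtained are exponential in
the level, and the exponent of $P$ in them grows with the level. In the Main
Theorem the level enters polynomially and the exponent of $P$ tends to zero.
The reason is that we use many modular units at once. They have rank $n-1$, as
do the units of the field of the cusps. This equality is what makes Runge's
method fail, but it still gives at least $n/5$ small linear forms in fewer than
$2n$ logarithms. Theorem \ref{simult} shows that the regulator, the class
number and the size of the residue field are then shared among these forms.

The tools in the proof of Theorem \ref{simult} are standard: Schneider's method
with $\ell$-adic interpolation determinants, as in \cite{BL}, and Philippon's
zero estimate \cite{Ph}. The gain from simultaneous forms and the use of an
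extremal subgroup go back to Philippon and Waldschmidt \cite{PW}. Approximation
to $N$-th roots at finite places is studied in \cite{BC}, and Stewart
\cite{Stewart} used many logarithms to lower the dependence on the prime.

We do not prove Serre uniformity. Theorem \ref{level} says nothing when
$\Lambda$ is a single prime, or when $j$ is an integer. According to
\cite[\S1.4]{Turcas}, Alp\"oge has just announced a proof of uniformity, with
surjectivity over $\Q$ for $p>2^{2^{161}}$, in an archive that omits the
proofs. That result would supersede our bounds for $\Lambda$, and we do not use
it. In the last section we add an elementary result with no threshold on $p$:
if $p\equiv1,25,121\pmod{168}$, then $\rho_{E,p}$ is surjective for every
non-CM curve whose $j$-invariant is a positive integer.

Throughout, $h$ is the absolute logarithmic Weil height and $\omega(m)$ is the
number of primes dividing $m$. The letter $c$ denotes effective absolute
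constants, not always the same.

\section{Non-split Cartan groups}

Let $m>1$ have all its prime factors at least $11$. For $p^k\,\|\,m$ put
$\mathcal A_p=(\Z/p^k\Z)[\sqrt{\epsilon_p}]$, where $\epsilon_p$ is not a
square modulo $p$. The group $C_{ns}(p^k)$ consists of the maps $t\mapsto st$
of $\mathcal A_p$, with $s\in\mathcal A_p^*$. Its normalizer $C^+_{ns}(p^k)$
contains also the maps $t\mapsto s\bar t$. The determinants of these maps are
$s\bar s$ and $-s\bar s$. Define
$$\mathcal A=\prod_{p\mid m}\mathcal A_p,\qquad
C^+_{ns}(m)=\prod_{p^k\|m}C^+_{ns}(p^k),\qquad
H=\prod_{p^k\|m}(\Z/p^k\Z)^*/\{\pm1\}.$$
Let $X^+_{ns}(m)$ be the corresponding modular curve and let $C_1$ be the
kernel of $\det:C^+_{ns}(m)\to H$. Let $K_m$ be the compositum of the real
fields $\Q(\zeta_{p^k})^+$, so that $\Gal(K_m/\Q)=H$. Since $p\ge11$, the
number $n=|H|$ satisfies
\begin{equation}\label{sizen}
m^{2/3}\le n\le m,\qquad n\ge5^{\omega(m)}.
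\end{equation}

We say that $E/\Q$ is \emph{of Cartan type} $m$ if $E[m]$ can be identified
with $\mathcal A$ so that Galois acts through $C^+_{ns}(m)$. We then fix such
an identification. By the Weil pairing, the induced map $\Gal(\Qb/\Q)\to H$ is
onto, with kernel $\Gal(\Qb/K_m)$.

Let $\mathcal F$ be the set of surjective linear forms $\mathcal A\to\Z/m\Z$.
The cusps of $X(m)$ correspond to $\mathcal F/\{\pm1\}$.

\begin{lem}\label{orbits}
The group $C_1$ has $n$ orbits on $\mathcal F$, and $H$ permutes them
transitively.
\end{lem}

\begin{proof}
Each element of $\mathcal F$ is $t\mapsto\mathrm{Tr}(at)$ for a unique
$a\in\mathcal A^*$. Attach to it the class of $a\bar a$ in $H$. Composition
with $g\in C^+_{ns}(m)$ multiplies this class by $\det g$, and every class
occurs. Two forms with the same class differ by a multiplication lying in
$C_1$.
\end{proof}

The next fact is well known. We recall its proof.

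\begin{prop}\label{tate}
Let $E$ be of Cartan type $m$ and let $\ell\mid D$ be prime. Then
$\ell\equiv\pm1\pmod{p^k}$ for every $p^k\,\|\,m$, and $m$ divides
$v_\ell(D)$.
\end{prop}

\begin{proof}
Suppose that $g\in C^+_{ns}(p^k)$ satisfies $gt_0=at_0$, with
$t_0\in\mathcal A_p^*$ and $a\in\Z/p^k\Z$. Then $g$ is $t\mapsto at$ or
$t\mapsto at_0\bar t/\bar t_0$. In particular
\begin{equation}\label{eigen}
\det g=\pm a^2.
\end{equation}
Over $\Q_\ell$ the curve $E$ is a quadratic twist of a Tate curve, whose
parameter $q$ has valuation $v_\ell(D)$. Galois acts on the $p^k$-torsion of
this Tate curve through $C^+_{ns}(p^k)$. Both the determinant and the action on
$\mu_{p^k}$ are given by the cyclotomic character. By \eqref{eigen} this
character takes only the values $\pm1$, so $\ell\ne p$ and
$\ell\equiv\pm1\pmod{p^k}$. Moreover the image has at most four elements.
Inertia acts through a $p$-group, hence trivially, and so $p^k\mid v_\ell(q)$.
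\end{proof}

Therefore, if $D>1$, the Cartan level $\Lambda$ is finite and $D$ is a
$\Lambda$-th power. The curve $E$ is of Cartan type $m$ for every divisor $m>1$
of $\Lambda$.

\section{Siegel functions at rational points}

Let $E/\Q$ be of Cartan type $m$ and let $t\in E[m]$ be non-zero. If $(E,t)$ is
isomorphic to $(\C/[\tau,1],a_1\tau+a_2)$, put
$$g(t)=g_{(a_1,a_2)}(\tau)^{12m^2},$$
where $g_{(a_1,a_2)}$ is the Siegel function. Let $B_2(X)=X^2-X+\frac16$, and
let $\langle X\rangle$ be the fractional part of $X$. For $\phi\in\mathcal F$
put
$$b_t(\phi)=6m^2B_2\left(\left\langle\frac{\phi(t)}m\right\rangle\right).$$
This is an integer of absolute value at most $m^2$.

\begin{prop}\label{siegel}
The numbers $g(t)$ are algebraic and non-zero, and the following hold.
\begin{enumerate}
\item[(1)] $\sigma(g(t))=g(\sigma t)$ for $\sigma\in\Gal(\Qb/\Q)$.
\item[(2)] $g(t)$ is integral over $\Z[j]$. So is $p^{12m^2}/g(t)$ if the order
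of $t$ is a power of $p$, and so is $1/g(t)$ if this order is not a prime
power.
\item[(3)] Suppose that $E$ is uniformized by $\mathbb G_m/q^\Z$ over $\C$ or
over $\Qb_\ell$. Let $t$ correspond to $z$, with $|z|=|q|^a$ and $0\le a<1$.
Then
$$g(t)=q^{6m^2B_2(a)}\Big((1-z)\prod_{i\ge1}(1-q^iz)(1-q^i/z)\Big)^{12m^2}.$$
\item[(4)] The functions $b_t$ span the space of even functions
$\mathcal F\to\Q$ whose sum is zero.
\end{enumerate}
\end{prop}

\begin{proof}
See \cite[Chapter 2, \S\S1--3]{KL}. Assertion (4) is the theorem that the
divisors of the Siegel functions have maximal rank among the cuspidal divisors
of degree zero on $X(m)$.
\end{proof}

For an orbit $O$ of $C_1$ on $E[m]\setminus\{0\}$ define
$$u_O=\prod_{t\in O}g(t),\qquad a_O=\sum_{t\in O}b_t.$$
By (1) we have $u_O\in K_m$. If $m=p^k$ and $O$ consists of points of order
$m$, then $u_O$ is a power of a value of one of the functions $G^+_h$ of
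\cite{Carlucci}.

The \emph{size} of a fractional ideal $\mathfrak a$ of a number field is
$$\sz(\mathfrak a)=\sum_{\mathfrak p}|v_{\mathfrak p}(\mathfrak a)|\log
\mathrm N\mathfrak p.$$

\begin{thm}\label{many}
Let $E$ be of Cartan type $m$, let $D>1$ be an $N$-th power, and let
$\ell\mid D$ be prime. There are a prime $\lf\mid\ell$ of $K_m$ and elements
$w_1,\dots,w_s\in K_m^*$, with $n/5\le s\le n$, such that:
\begin{enumerate}
\item[(i)] $(w_i)=\mathfrak a_i^N$, where the ideals $\mathfrak a_i$ are
multiplicatively independent and $\sz(\mathfrak a_i)\le m^c(\log D)/N$;
\item[(ii)] $h(w_i)\le m^ch(j)$;
\item[(iii)] $v_\lf(w_i-1)\ge v_\ell(D)/m$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{tate}, every prime dividing $D$ is coprime to $2m$ and
splits completely in $K_m$. Fix an embedding $\Qb\subset\Qb_\ell$, and let
$\lf$ be the prime of $K_m$ that it defines. Fix a Tate uniformization
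$t\mapsto z_t$ normalized as in (3). The map $\phi(t)=m\,v(z_t)/v(q)$ belongs
to $\mathcal F$. Its kernel consists of the $t$ for which $z_t$ is an $m$-th
root of unity. Put
$$\kappa_O=\prod_{t\in O,\ \phi(t)=0}(1-z_t)^{12m^2}.$$
The orbit $O$ is stable under the scalars that are $\pm1$ modulo each
$p^k\,\|\,m$. Hence $\kappa_O\in K_m$. It is a unit outside $m$. By (3),
\begin{equation}\label{leading}
u_O/\kappa_O=q^{a_O(\phi)}(1+\xi_O),\qquad v(\xi_O)\ge v_\ell(D)/m.
\end{equation}
Together with (1) this gives
\begin{equation}\label{valuations}
v_\lf(\sigma u_O)=v_\ell(D)\,a_O(\phi\circ\sigma)\qquad
\text{for }\sigma\in\Gal(\Qb/\Q).
\end{equation}
A formula of the same shape holds above every other prime dividing $D$. By
Lemma \ref{orbits}, the forms $\phi\circ\sigma$ meet every $C_1$-orbit in
$\mathcal F$.

Averaging (4) over $C_1$, we see that the $a_O$ span the $C_1$-invariant
functions with sum zero. This space has dimension $n-1$. Choose a set
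$\mathcal O$ of $n-1$ orbits for which the $a_O$ are linearly independent.

Let $p^k\,\|\,m$. If the order of the points of $O$ is not a power of $p$, then
$u_O/\kappa_O$ is a unit above $p$. Otherwise it lies in $\Q(\zeta_{p^k})^+$,
which has only one prime above $p$. In both cases $u_O/\kappa_O$ has the same
valuation $e_p(O)$ at all the primes of $K_m$ above $p$. By (2) we have
$|e_p(O)|\le m^c$.

Consider the following $e=\omega(m)+1$ equations in
$\lambda\in\Z^{\mathcal O}$:
$$\sum_O\lambda_Oa_O(\phi)=0,\qquad\sum_O\lambda_Oe_p(O)=0\quad(p\mid m).$$
Their coefficients are integers bounded by $m^c$. By Siegel's lemma, any $2e$
of the coordinates support a non-zero solution with entries bounded by $m^c$.
Take such a solution, discard a coordinate on which it is non-zero, and repeat
as long as $2e$ coordinates remain. This produces $s=n-2e$ linearly independent
solutions $\lambda^{(i)}$. By \eqref{sizen} we have $s\ge n/5$. Define
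$$w_i=\prod_{O\in\mathcal O}(u_O/\kappa_O)^{\lambda^{(i)}_O}.$$

Assertion (iii) follows from \eqref{leading} and the first equation. By (2) and
the other equations, $w_i$ is a unit outside $D$. Above a prime $\ell'\mid D$
its valuations are $v_{\ell'}(D)$ times integers bounded by $m^c$. So
$(w_i)=\mathfrak a_i^N$, with $\mathfrak a_i$ of the stated size. By
\eqref{valuations}, a relation among the $\mathfrak a_i$ would give a linear
relation among the $a_O$ with $O\in\mathcal O$. This proves (i).

Finally, uniformize $E$ over $\C$ with $|q|\le e^{-\pi\sqrt3}$, so that
$\log|1/q|\le\log^+|j|+c$. By (1) and (3), every conjugate of $g(t)$ has
absolute value at most $\exp(m^c(1+\log^+|j|))$. At the finite places we use
(2) and (3). Since $h(j)\ge\log D>1$, we get $h(g(t))\le m^ch(j)$. Also
$h(\kappa_O)\le m^c$, and (ii) follows.
\end{proof}

\section{Simultaneous congruences}

This section is independent of the previous ones. We begin with two auxiliary
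results. The covolume of a Euclidean lattice is taken in its real span, and the
zero lattice has covolume $1$.

\begin{lem}\label{count}
Let $\Gamma$ be a Euclidean lattice of rank $d$, let $\Gamma'$ be a saturated
subgroup, and let $\rho>0$. There is a subgroup $\Gamma''\subset\Gamma'$, of
rank $d''$, such that the points of $\Gamma$ of norm at most $2d^2\rho$
represent at least
$$\rho^{d-d''}\covol(\Gamma'')/\covol(\Gamma)$$
classes modulo $\Gamma'$.
\end{lem}

\begin{proof}
Choose a maximal sequence $y_1,\dots,y_{d''}$ in $\Gamma'$ such that the
distance from each $y_i$ to the span of its predecessors lies in $(0,d\rho]$.
Let $W$ be the span of the sequence. Put $\Gamma''=\Gamma\cap W$, which is
contained in $\Gamma'$, and let $\pi$ be the orthogonal projection with kernel
$W$. Every point of $W$ is within $d^2\rho$ of $\Gamma''$. By maximality, every
non-zero point of $\pi(\Gamma')$ has norm greater than $d\rho$.

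The lattice $\pi(\Gamma)$ has covolume $\covol(\Gamma)/\covol(\Gamma'')$. By
averaging, some cube of side $\rho$ in its span contains at least the stated
number of its points. Subtract one of these points from all of them. The
resulting points have norms and mutual distances at most $d\rho$. So they are
distinct modulo $\pi(\Gamma')$, and they lift to points of $\Gamma$ of norm at
most $d\rho+d^2\rho$.
\end{proof}

\begin{prop}\label{zero}
Let $r,T,L\ge1$ be integers, and let $\Sigma$ be a finite subset of the group
$\C^r\times\C^*$ containing the identity. Suppose that a non-zero polynomial,
of total degree at most $T$ in the first $r$ variables and of degree at most
$L$ in the last, vanishes at all products of $r+1$ elements of $\Sigma$. Then
there is a vector subspace $V\subset\C^r$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $V\ne\C^r$, and $\Sigma$ represents at most $(r+1)T^{r-\dim V}$
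classes modulo $V\times\C^*$;
\item[(b)] $\Sigma$ represents at most $2(r+1)T^rL$ classes modulo
$V\times\{1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
This is Philippon's zero estimate \cite{Ph} for
$\mathbb G_a^r\times\mathbb G_m$. See \cite[Theorem 5.1]{Wal}.
\end{proof}

\begin{thm}\label{simult}
Let $K$ be a totally real field of degree $n\ge2$, with class number $h_K$ and
regulator $R_K$. Let $\lf$ be a prime of $K$ with $K_\lf=\Q_\ell$ and $\ell$
odd. Let $N,v\ge1$ be integers and let $A,B\ge1$. Suppose that
$w_1,\dots,w_s\in K^*$, with $n/5\le s\le n$, satisfy:
\begin{enumerate}
\item[(i)] $(w_i)=\mathfrak a_i^N$, where the $\mathfrak a_i$ are
multiplicatively independent and $\sz(\mathfrak a_i)\le A$;
\item[(ii)] $h(w_i)\le B$;
\item[(iii)] $v_\lf(w_i-1)\ge v$.
\end{enumerate}
Put $\Omega=\max(1,\ell h_KR_K)^{1/s}$. Then
$$v\le c\,n^{43}\,\Omega A\,\log^2(nNAB\Omega).$$
\end{thm}

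\begin{proof}
Let $c_1\ge6$ be a large absolute constant, and put
$$L=\lceil c_1n^4\log(nNAB\Omega)\rceil,\qquad
\rho=\lceil(256n^6)^5L\Omega A\rceil,\qquad T=128n^5\rho.$$
Put $v'=v-v_\ell(N)$. It suffices to prove that $v'<(T+1)L$. We suppose that
\begin{equation}\label{suppose}
v'\ge(T+1)L
\end{equation}
and derive a contradiction.

\medskip\noindent\emph{Step 1: a lattice of algebraic numbers.}
Let $\Gamma_0$ be the group of $y\in K^*$ such that
$(y)=\prod\mathfrak a_i^{\nu_i}$ for some integers $\nu_i=\nu_i(y)$. These
integers are unique, and $y$ is a unit at $\lf$. Let $\Log y$ be the orthogonal
projection of $(\log|\sigma y|)_\sigma\in\R^n$ onto the hyperplane of trace
zero. The formula
$$\|y\|^2=|\Log y|^2+A^2\sum_i\nu_i^2$$
makes $\Gamma_0/\{\pm1\}$ a Euclidean lattice of rank $n-1+s$. The units have
covolume $\sqrt nR_K$, and the image of $y\mapsto(\nu_i)$ has index at most
$h_K$ in $\Z^s$. The subgroup
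$$\Gamma_1=\{y\in\Gamma_0: y\equiv1\bmod\lf\}$$
does not contain $-1$, and it has index at most $\ell$ in $\Gamma_0/\{\pm1\}$.
Therefore
\begin{equation}\label{covol}
\covol(\Gamma_1)\le\sqrt n\,(\Omega A)^s.
\end{equation}
We also have
$$2n\,h(y)=\sum_\sigma\big|\log|\sigma y|\big|+\sz((y))
\le\sqrt n\,|\Log y|+2A\sum_i|\nu_i|\le\sqrt{5n}\,\|y\|.$$
In particular $h(y)\le\|y\|$.

For $y\in\Gamma_1$ write
$$y^N=\eta(y)\prod_iw_i^{\nu_i}.$$
Then $\eta$ is a homomorphism to the group of units congruent to $1$ modulo
$\lf$, which is torsion-free. Clearly
\begin{equation}\label{heta}
h(\eta(y))\le(N+nB)\|y\|.
\end{equation}
Put $z(y)=N^{-1}\log\eta(y)\in\Q_\ell$, with the $\ell$-adic logarithm. By
(iii) we have $\log y\equiv z(y)\pmod{\ell^{v'}}$. So $z(y)\in\ell\Z_\ell$, and
\begin{equation}\label{approx}
y\equiv\exp z(y)\pmod{\ell^{v'}}.
\end{equation}

\medskip\noindent\emph{Step 2: an extremal subgroup.}
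For a subgroup $\Gamma\subset\Gamma_1$ put $r(\Gamma)=\rank\eta(\Gamma)$, which
is at most $n-1$, and
$$\Phi(\Gamma)=\frac{\rho^{\rank\Gamma}}{\covol(\Gamma)\,(2nT)^{r(\Gamma)}}.$$
Since $2nT=256n^6\rho$ and $5s\ge n$, inequality \eqref{covol} gives
$$\Phi(\Gamma_1)\ge\frac{(\rho/\Omega A)^s}{\sqrt n\,(256n^6)^{n-1}}>L.$$
Only finitely many subgroups have covolume below a given bound, so $\Phi$
attains a maximum. Let $\Gamma$ be a subgroup where it does. Put $r=r(\Gamma)$
and
$$\Sigma=\{y\in\Gamma:\|y\|\le8n^2\rho\}.$$
As $\rank\Gamma<2n$, Lemma \ref{count} applies to $\Sigma$. The lower bound in
that lemma equals $(2nT)^{r-r(\Gamma'')}\Phi(\Gamma)/\Phi(\Gamma'')$. Hence,
for every saturated $\Gamma'\subset\Gamma$,
\begin{equation}\label{classes}
\#(\Sigma\bmod\Gamma')\ge(2nT)^{r-r(\Gamma')}.
\end{equation}
If $\Gamma'$ is trivial, so is $\Gamma''$, and we get
\begin{equation}\label{points}
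\#\Sigma>L\,(2nT)^r.
\end{equation}

Suppose that $r=0$. By \eqref{points} there is $y\ne1$ in $\Sigma$, and
$\eta(y)=1$. By \eqref{approx} we have $y\equiv1\pmod{\ell^{v'}}$. Liouville's
inequality gives $v'\le n(8n^2\rho+\log2)<T$, against \eqref{suppose}. So
$r\ge1$.

\medskip\noindent\emph{Step 3: a non-zero determinant.}
By Hermite's inequality, the lattice $\Log\eta(\Gamma)$ has a basis
$e_1,\dots,e_r$ such that $\prod|e_i|$ is at most $2^{r^2}$ times its covolume.
Let $x(y)\in\Z^r$ be the vector of coordinates of $\Log\eta(y)$. A totally real
unit other than $\pm1$ has height at least $\frac12\log\frac{1+\sqrt5}2$
\cite{Schinzel}, so $|e_i|\ge\frac12$. By Cramer's rule, Hadamard's inequality
and \eqref{heta}, the entries of $x(y)$ are bounded by
$$X=2^{n^2}\cdot32n^4(N+nB)\rho\qquad\text{whenever }\|y\|\le8n^3\rho.$$

Fix an embedding $K\subset\C$, and embed $\Gamma$ in $\C^r\times\C^*$ by
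$y\mapsto(x(y),y)$. Neither conclusion of Proposition \ref{zero} can hold for
$\Sigma$. Indeed, distinct elements of $\Sigma$ are distinct modulo
$V\times\{1\}$, so (b) contradicts \eqref{points}. The subgroup
$\Gamma'=x^{-1}(V)$ is saturated and has $r(\Gamma')\le\dim V$, so (a)
contradicts \eqref{classes}.

Consequently the $J=L\binom{T+r}r$ functions $x(y)^\alpha y^k$, with
$|\alpha|\le T$ and $0\le k<L$, are linearly independent on the products of
$r+1$ elements of $\Sigma$. So there are $y_1,\dots,y_J\in\Gamma$, of norm at
most $8n^3\rho$, such that
$$\Xi=\det\big(x(y_\mu)^\alpha\,y_\mu^k\big)_{(\alpha,k),\,\mu}$$
is a non-zero element of $K$.

\medskip\noindent\emph{Step 4: the determinant is small at $\lf$.}
The function $z(y)$ is a linear form in $x(y)$ with coefficients in
$\ell\Z_\ell$. A substitution in $\mathrm{GL}_r(\Z_\ell)$ on the variables $x$
multiplies $\Xi$ by an $\ell$-adic unit. In this step we may therefore suppose
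that $z=\gamma x_1$, with $\gamma\in\ell\Z_\ell$ and $x(y)\in\Z_\ell^r$.

Group the rows into blocks according to $\alpha'=(\alpha_2,\dots,\alpha_r)$.
There are $\binom{T+r-1}{r-1}$ blocks. Fix one, and put $S=T+1-|\alpha'|$. By
\eqref{approx}, its $SL$ rows are congruent modulo $\ell^{v'}$ to the values of
$$x_2^{\alpha_2}\cdots x_r^{\alpha_r}\,f_{a,k}(x_1),\qquad
f_{a,k}(Z)=Z^a\exp(k\gamma Z)\quad(0\le a<S,\ 0\le k<L).$$
Since $\ell$ is odd, we have $v_\ell(i!)\le i/2$. So the coefficient of $Z^i$
in $f_{a,k}$ lies in $\Z_\ell$ and has valuation at least $(i-S)/2$.

Row reduction over $\Z_\ell$ gives a matrix in $\mathrm{GL}_{SL}(\Z_\ell)$
which turns these series into series $F_0,\dots,F_{SL-1}$, with $F_i$ divisible
by $Z^i$. The values of $F_i$ on $\Z_\ell$ have valuation at least $(i-S)/2$.
Apply the same matrix to the rows of the block. By \eqref{suppose}, all entries
of the $i$-th new row have valuation at least $(i-S)/2$. As $L\ge6$, the block
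contributes at least
$$\sum_{i=0}^{SL-1}\frac{i-S}2\ge\frac{(SL)^2}8$$
to $v_\lf(\Xi)$. The numbers $SL$ add up to $J$ over the blocks. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{small}
v_\lf(\Xi)\ge\frac{J^2}{8\binom{T+r-1}{r-1}}=\frac{JL(T+r)}{8r}\ge\frac{JLT}{8n}.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
The determinant $\Xi$ is a polynomial in $y_1,\dots,y_J$ with integer
coefficients. It has degree less than $L$ in each variable and length at most
$J!\,X^{JT}$. Since $J\le L(r+1)^T\le(nL)^T$, we obtain
$$v_\lf(\Xi)\le n\,h(\Xi)\le nJ\big(T\log(nLX)+8n^3\rho L\big).$$
Now $8n^3\rho=T/(16n^2)$. Comparing with \eqref{small}, we find
$$L\le16n^2\log(nLX)\le c\,n^4\log(nNAB\Omega)+32n^2\log L,$$
where $c$ does not depend on $c_1$. This is false if $c_1$ is large enough.
\end{proof}

\section{Denominators on non-split Cartan curves}

The height of $j$ will enter our estimates only through its logarithm. To
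remove it, a weak consequence of the classical form of Baker's method is
enough.

\begin{prop}\label{sha}
If $E$ is of Cartan type $m$ and $D>1$, then $\log h(j)\le c\,(m\log M)^2$.
\end{prop}

\begin{proof}
Let $p\mid m$, and let $S$ consist of $\infty$ and the primes dividing $M$. The
curve $X^+_{ns}(p)$ has at least five cusps, and $E$ gives an $S$-integral
point on it. Sha's bound \cite[\S1]{Sha} for $S$-integral points on modular
curves with at least three cusps implies, for the level $p$ and the field $\Q$,
$$h(j)\le(c\,p\,|S|)^{c\,p\,|S|}\,M^{c\,p}.$$
It remains to note that $|S|\le3\log M$.
\end{proof}

\begin{mainthm}\label{main}
Let $m>1$ have all its prime factors at least $11$, and put
$n=\varphi(m)/2^{\omega(m)}$. If $E/\Q$ is of Cartan type $m$ and $D>1$ is an
$N$-th power, then
$$N\le(m\log M)^C\,P^{5/n},$$
where $C$ is an effective absolute constant.
\end{mainthm}

\begin{proof}
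The discriminant of $K=K_m$ is at most $m^n$, and $|L(1,\chi)|\le m$ for each
non-trivial character $\chi$ of $K$. The class number formula gives
$h_KR_K\le m^{2n}$.

Let $\ell\mid D$. We apply Theorem \ref{simult} to the elements given by
Theorem \ref{many}, with
$$v=\frac{v_\ell(D)}m,\qquad A=m^c\,\frac{\log D}N,\qquad B=m^ch(j).$$
Here $N\le\log D\le h(j)$, so $A,B\ge1$. Moreover $\Omega\le m^{10}P^{5/n}$,
because $s\ge n/5$. By Proposition \ref{sha} we have
$\log(nNAB\Omega)\le(m\log M)^c$. We obtain
$$v_\ell(D)\le(m\log M)^c\,P^{5/n}\,\frac{\log D}N.$$
Multiply by $\log\ell$ and sum over the primes $\ell\mid D$. The left side
becomes $\log D$, and the right side acquires a factor $\log M$. Dividing by
$\log D$ gives the theorem.
\end{proof}

\begin{thm}\label{level}
There is an effective absolute constant $C$ with the following property. Let
$E/\Q$ have non-integral $j$-invariant. Write its Cartan level as
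$\Lambda=\Lambda_0\Lambda_1$, where the prime factors of $\Lambda_0$ are at
most $\log M$ and those of $\Lambda_1$ exceed $\log M$. Then
$\Lambda_0\le\max(1,\log M)^C$, and $\Lambda_1$ has at most $C$ prime factors,
counted with multiplicity.
\end{thm}

\noindent The maximum matters only for $M=2$, in which case $\Lambda=1$.

\begin{proof}
We may suppose that $\Lambda>1$. Then $M\ge23$ by Proposition \ref{tate}, so
$Y=\log M>3$. Let $m>1$ be a divisor of $\Lambda$ for which $n\ge Y/3$. Then
$Y\le3m$ and $P^{5/n}\le e^{15}$. The Main Theorem with $N=\Lambda$ gives
\begin{equation}\label{key}
\Lambda\le m^{c_2},
\end{equation}
where $c_2$ is absolute.

If $\Lambda_1>1$, take for $m$ its least prime factor $p$. This is allowed,
since $(p-1)/2>Y/3$. By \eqref{key}, $\Lambda_1$ has at most $c_2$ prime
factors.

If $\Lambda_0>Y^{3/2}$, multiply its prime factors one at a time until the
product $m$ exceeds $Y^{3/2}$. Then $m\le Y^{5/2}$, and $n>Y$ by
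\eqref{sizen}. So \eqref{key} gives $\Lambda_0\le Y^{5c_2/2}$.
\end{proof}

\begin{cor}\label{consequences}
There is an effective absolute constant $C$ such that the following hold for
every $E/\Q$ with non-integral $j$-invariant.
\begin{enumerate}
\item[(1)] The representation $\rho_{E,p}$ is surjective for all primes
$p>\log M$, with at most $C$ exceptions.
\item[(2)] If $E$ is of Cartan type $p^k$, with $p\ge11$ and $k>C$, then
$$p^k\le(\log M)^C\qquad\text{and}\qquad h(j)\ge(p^k)^{1+1/C}.$$
\end{enumerate}
\end{cor}

\begin{proof}
The curve $E$ has no complex multiplication, since $j$ is not an integer. By
\cite{Mazur}, \cite{Serre81} and \cite{BPR}, every non-surjective prime $p>37$
divides $\Lambda$. This gives (1). In (2), $p^k$ cannot divide $\Lambda_1$, so
it divides $\Lambda_0$. Finally $h(j)\ge\log D\ge p^k\log M$.
\end{proof}

\section{An explicit congruence}

For one prime in sixteen, the denominator is also tied to the sign of the
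discriminant $\Delta$ of $E$. This gives information when $D=1$, a case left
out so far. The argument is elementary. Following \cite{Serre72}, it studies
the ramification of the quadratic character attached to the Cartan subgroup.

\begin{thm}\label{sign}
Let $p\equiv1,25,121\pmod{168}$ be prime, and let $E/\Q$ be of Cartan type $p$.
Then $v_2(j)\ge12$ and
$$D\equiv-\operatorname{sgn}(\Delta)\pmod8.$$
In particular $j$ is not a positive integer. Hence, for these primes,
$\rho_{E,p}$ is surjective for every non-CM curve $E/\Q$ whose $j$-invariant is
a positive integer.
\end{thm}

\begin{proof}
The hypothesis says that $-1$, $2$, $3$ and $7$ are squares modulo $p$. Let
$\psi_1$ be the quadratic character of $\Gal(\Qb/\Q)$ given by
$C^+_{ns}(p)/C_{ns}(p)$. Let $\psi_2$ be the character of $\Q(\sqrt\Delta)$,
which is the signature of the action on $E[2]\setminus\{0\}$. Put
$\psi=\psi_1\psi_2$. Quadratic twists of $E$ do not change these characters.

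The elements of $C^+_{ns}(p)\setminus C_{ns}(p)$ have trace zero. An element of
$C_{ns}(p)$ with eigenvalues in $\mathbb F_p$ is scalar. So $\psi_1$ is odd,
and $\psi$ has sign $-\operatorname{sgn}(\Delta)$ at infinity.

Let $\ell\mid D$. The proof of Proposition \ref{tate} shows that $\ell\nmid2p$
and that $\psi_1$ is unramified at $\ell$. Since $j-1728=c_6^2/\Delta$, the
character $\psi$ is ramified at $\ell$ exactly when $v_\ell(D)$ is odd.

Let $\ell\nmid2pD$. Inertia acts on $E[p]$ and on $T_2E$ through the same
finite group, with determinant $1$, and the orders of its elements divide $12$
\cite{SerreTate}. Those in $C_{ns}(p)$ have order dividing $\gcd(12,p+1)=2$.
They act as $\pm1$, hence trivially on $E[2]$. The others have order $4$. They
have square $-1$ on $T_2E$, and so they act on $E[2]$ as transpositions.
Therefore $\psi$ is unramified at $\ell$.

Suppose that $E$ is potentially ordinary at $p$. Over an extension with
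ramification index at most $6$, inertia acts on $E[p]$ with the trivial and the
cyclotomic character on the diagonal. As $(p-1)/6>2$, this contradicts
\eqref{eigen}. Since $p\equiv1\pmod{12}$, it follows that
$j\not\equiv0,1728\pmod p$, and a quadratic twist of $E$ has good supersingular
reduction. For this twist the image of inertia is cyclic of order $p^2-1$
\cite[\S1.11]{Serre72}, so it lies in $C_{ns}(p)$. Hence $\psi$ is unramified
at $p$.

At $2$ the reduction is potentially good. Every lift of Frobenius has
characteristic polynomial $Z^2-aZ+2$, with $a\in\Z$ and $|a|\le2$
\cite{SerreTate}. The discriminants $-8$, $-7$ and $-4$ are non-zero squares
modulo $p$. So every lift lies outside $C_{ns}(p)$ and has $a=0$. Thus $\psi_1$
is the unramified quadratic character of $\Q_2$. The image of inertia lies in
$C_{ns}(p)$ and has order dividing $\gcd(24,p+1)=2$. So a quadratic twist of
$E$ has good supersingular reduction. In its minimal model $a_1$ is even, whence
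$4\mid b_2$ and $2\mid b_4$. Then $16\mid c_4$, which gives $v_2(j)\ge12$. Also
$\Delta\equiv-27b_6^2\equiv5\pmod8$. Hence $\psi_2=\psi_1$ over $\Q_2$.

It follows that $\psi$ is the character of
$\Q(\sqrt{-\operatorname{sgn}(\Delta)D})$ and that it is trivial over $\Q_2$.
This is the congruence. If $D=1$, then $\Delta<0$, so $j\le1728$. Since
$2^{12}\mid j$, we get $j\le0$. The last assertion follows as in Corollary
\ref{consequences}, because $p>37$.
\end{proof}

\end{document}
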